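\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}
\usepackage{cite}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Spanning probability of a random subtree]{A short proof of the limit law for the probability that a random subtree is spanning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C05; 05C80}
\keywords{subtrees, spanning trees, leaves, random graphs, matrix-tree theorem}

\begin{abstract}
Let $P(G)$ be the proportion of subtrees of a graph $G$ that are spanning. Wagner proved that $P(G(n,p))$ tends in probability to $e^{-1/(ep_\infty)}$ when $p\to p_\infty>0$, and to $0$ when $p\to0$. We derive both statements from one deterministic estimate for the average number of leaves of a spanning tree, whose proof needs only the matrix-tree theorem and the Cauchy--Schwarz inequality. The argument also shows that $P(G(n,p))\le e^{-c/p}$ holds with high probability for every $c<1/e$ and every choice of $p$, as Wagner had suggested.
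\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Statistics of subtrees were first investigated for trees, starting with Jamison's paper~\cite{Jamison} on the mean subtree order. Chin, Gordon, MacPhee and Vincent~\cite{Chin2015,Chin2018} carried the subject over to general graphs and asked how likely a uniformly chosen subtree is to contain every vertex. Here a \emph{subtree} of a finite simple graph $G$ is any subgraph, induced or not, that is a tree. If $G$ has $n$ vertices and $s_k(G)$ of its subtrees have $k$ vertices, the probability in question is
$$P(G)=\frac{s_n(G)}{s_1(G)+\cdots+s_n(G)}.$$

Chin et al.~showed that $P(K_n)\to e^{-1/e}$. They conjectured that $P(G)$ stays away from $0$ for dense connected edge-transitive graphs and tends to $0$ for sparse graphs. Wagner~\cite{Wagner} settled the first conjecture by means of the following bound.

\begin{theo}[Wagner~\cite{Wagner}]\label{thm:lower}
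For each $\alpha>0$ there is a constant $c=c(\alpha)$ such that $P(G)\ge e^{-1/\alpha-c/n}$ whenever $G$ is a connected graph of order $n$ with minimum degree at least $\alpha n$.
\end{theo}

He found counterexamples to the second conjecture, but proved that the predicted dichotomy does occur in Erd\H{o}s--R\'enyi random graphs. This is the main result of~\cite{Wagner}.

\begin{theo}[Wagner~\cite{Wagner}]\label{thm:gnp}
Let $p=p(n)$ and $n\to\infty$.
\begin{itemize}
\item If $p\to p_\infty>0$, then $P(G(n,p))\to e^{-1/(ep_\infty)}$ in probability.
\item If $p\to0$, then $P(G(n,p))\to0$ in probability.
\end{itemize}
\end{theo}

The purpose of this note is to give a short proof of Theorem~\ref{thm:gnp}, reproving Theorem~\ref{thm:lower} on the way. Wagner obtained the sparse case from the bound $P(G(n,p))\le e^{-c/p}$ with an unspecified small constant $c$, and remarked that any $c<1/e$ might do. Our proof confirms this at no extra cost.

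\begin{theo}\label{thm:sharp}
Fix $0<c<1/e$. For every sequence $p=p(n)\in(0,1]$, the inequality $P(G(n,p))\le e^{-c/p}$ holds with high probability, that is, with probability tending to $1$.
\end{theo}

The difficulty in Theorem~\ref{thm:gnp} lies in counting the leaves of a typical spanning tree. In the dense case, Wagner combines Janson's limit theorem~\cite{Janson} for the number of spanning trees of $G(n,p)$ with tail bounds for the number of leaves of a random labelled tree. The sparse case requires a separate and longer argument, involving giant components, random vertex orders and linear extensions of forests.

Later work provides other routes. Wagner and Wang~\cite{WW} used a concentration inequality of Pemantle and Peres~\cite{PP} to prove that the number of vertices missed by a random subtree is asymptotically Poisson whenever the minimum degree is linear. The Poisson parameter is an average weighted leaf count. It can be evaluated from the local limit theorems for uniform spanning trees of Hladk\'y, Nachmias and Tran~\cite{HNT} or of Nachmias and Peres~\cite{NP}. The latter gives about $n/e$ leaves in almost regular graphs of high degree. For graphs of large minimum degree, leaves can also be counted through a recent coupling of M\'esz\'aros and Peled~\cite{MP}, which rests on Kostochka's bound for the number of spanning trees and Marton's coupling lemma.

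None of these results is used here. We arrange the counting so that only the \emph{mean} number of leaves matters, which removes any need for concentration or for an estimate of the number of spanning trees. We then bound the mean directly in terms of the variance of the degree sequence (Lemma~\ref{lem:leaves}). This one bound serves for the whole range of $p$. Apart from the matrix-tree theorem, we quote only Hoeffding's inequality and the connectivity threshold of $G(n,p)$.

Section~\ref{sec:mindeg} contains the counting argument and the proof of Theorem~\ref{thm:lower}. In Section~\ref{sec:dense} we prove the leaf estimate and the dense case of Theorem~\ref{thm:gnp}, and in Section~\ref{sec:sparse} we prove Theorem~\ref{thm:sharp}, which implies the sparse case. The last section records two consequences.

\section{Graphs with large minimum degree}\label{sec:mindeg}

Let $G$ be a connected graph with $n$ vertices. We write $d(v)$ for the degree of a vertex $v$ in $G$, and $\delta$ and $\Delta$ for the minimum and maximum degree. Put
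$$r_k=\frac{s_{n-k}(G)}{s_n(G)},\qquad\text{so that}\qquad r_0=1\quad\text{and}\quad\frac1{P(G)}=\sum_{k=0}^{n-1}r_k.$$
Like Wagner~\cite{Wagner}, we count nested pairs of subtrees in two ways, but our two trees differ by a single vertex.

\begin{lemma}\label{lem:step}
For $1\le k\le n-1$, let $\ell_k$ be the average number of leaves of the subtrees of $G$ with $n-k+1$ vertices. Then
$$k(\delta-k+1)\,r_k\le \ell_k\,r_{k-1}\le k\Delta\,r_k.$$
\end{lemma}

\begin{proof}
Count the pairs $S\subset S'$ of subtrees with $n-k$ and $n-k+1$ vertices. Choosing $S$ inside $S'$ amounts to deleting a leaf, so there are $\ell_k\,s_{n-k+1}(G)$ pairs. Choosing $S'$ for a given $S$ amounts to adding an edge between $S$ and one of the $k$ missing vertices. Each missing vertex has at least $\delta-k+1$ and at most $\Delta$ such edges.
\end{proof}

The trivial bound $\ell_k\le n$ already yields the following estimates, which are essentially those of~\cite[Section~2]{Wagner}. The argument for~\eqref{eq:tail} is taken from there.

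\begin{lemma}\label{lem:tail}
Suppose that $\delta\ge\alpha n$, where $\alpha>0$, and let $h=\lfloor\alpha n/2\rfloor$. Then
\begin{equation}\label{eq:dom}
r_k\le\frac{1}{\alpha^kk!}\Big(1+\frac{2k}{\alpha n}\Big)^k\le\frac{(2/\alpha)^k}{k!}\qquad(0\le k\le h),
\end{equation}
and, with an implied constant depending only on $\alpha$,
\begin{equation}\label{eq:tail}
\sum_{k>h}r_k=O(n^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
For $1\le j\le k\le h$, Lemma~\ref{lem:step} gives
$$\frac{r_j}{r_{j-1}}\le\frac{n}{j(\alpha n-k)}\le\frac1{\alpha j}\Big(1+\frac{2k}{\alpha n}\Big),$$
since $(1-x)^{-1}\le1+2x$ on $[0,\frac12]$. Multiplying over $j$ proves~\eqref{eq:dom}. As $G$ is connected, a subtree with fewer than $n-h$ vertices can be grown into one with exactly $n-h$ vertices, and the latter has at most $2^n$ subtrees. The sum in~\eqref{eq:tail} is therefore at most $2^nr_h\le2^n(2/\alpha)^h/h!=e^{-\Omega(n\log n)}$.
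\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By convexity, $(1+x)^k\le1+2^kx$ on $[0,1]$. Hence Lemma~\ref{lem:tail} gives
$$\frac1{P(G)}\le\sum_{k\ge0}\frac1{\alpha^kk!}+\frac2{\alpha n}\sum_{k\ge0}\frac{k(2/\alpha)^k}{k!}+O(n^{-2})\le e^{1/\alpha}+\frac cn\le e^{1/\alpha+c/n}$$
for a suitable $c=c(\alpha)>0$.
\end{proof}

\section{Dense random graphs}\label{sec:dense}

The dense case of Theorem~\ref{thm:gnp} is a consequence of a statement with no randomness in the graph.

\begin{theo}\label{thm:dense}
Fix $p_\infty>0$. Let $G_n$ be connected graphs of order $n$ whose minimum and maximum degrees are both $(p_\infty+o(1))n$. Then $r_k\to(ep_\infty)^{-k}/k!$ for every fixed $k$, and $P(G_n)\to e^{-1/(ep_\infty)}$.
\end{theo}

In view of Lemma~\ref{lem:step}, we need to show that $\ell_k\sim n/e$. Our tool is the weighted \emph{matrix-tree theorem} (see~\cite[Chapter~II]{Bollobas}). Give each edge of a graph a weight, and form the Laplacian matrix, whose diagonal entries are the total weights at the vertices and whose off-diagonal entries are the negatives of the edge weights. After the row and column of any one vertex are deleted, the determinant equals the sum, over all spanning trees, of the product of the weights of their edges.

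In the next two lemmas, $G$ is a connected graph with $n\ge2$ vertices, $T$ is a uniformly random spanning tree of $G$, and $q_v$ is the probability that $v$ is a leaf of $T$. Thus $\sum_vq_v$ is the average number of leaves of a spanning tree.

It is known that $\deg_T(v)$ is distributed as a sum of independent Bernoulli variables, because the edges of $T$ form a determinantal process~\cite{BP,HKPV}. We derive this directly, since we also need to control the reciprocals of the parameters.

\begin{lemma}\label{lem:vertex}
For every vertex $v$ there are numbers $\lambda_{v,i}\in(0,1]$, $1\le i\le d(v)-1$, such that
$$q_v=\prod_i(1-\lambda_{v,i}),\qquad \sum_i\lambda_{v,i}=\Ex\deg_T(v)-1,\qquad \sum_i\frac1{\lambda_{v,i}}\le\sum_{u\sim v}d(u),$$
where the last sum runs over the neighbours of $v$ in $G$.
\end{lemma}

\begin{proof}
Let $d=d(v)$. Delete the row and column of $v$ from the Laplacian of $G$, and list the $d$ neighbours of $v$ first. The resulting matrix
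$$\begin{pmatrix}A&B\\B^{\mathsf T}&C\end{pmatrix},\qquad A\text{ of size }d\times d,$$
is positive definite because $G$ is connected. Hence so is $C$. Let $\sigma_1,\dots,\sigma_d$ be the eigenvalues of the real symmetric matrix $M=A-BC^{-1}B^{\mathsf T}$. (If $C$ is empty, read $M=A$ and $\det C=1$.) Since $BC^{-1}B^{\mathsf T}$ is positive semidefinite,
\begin{equation}\label{eq:trace}
\sigma_1+\dots+\sigma_d=\tr M\le\tr A=\sum_{u\sim v}d(u).
\end{equation}

Now give the edges at $v$ weight $z$ and all other edges weight $1$. This replaces $A$ by $A+(z-1)I$ and leaves $B$ and $C$ unchanged. By the matrix-tree theorem and the formula for a block determinant,
$$s_n(G)\,\Ex z^{\deg_T(v)}=\det C\cdot\det\big(M+(z-1)I\big)=\det C\cdot\prod_{i=1}^d(z-1+\sigma_i).$$
The left side vanishes at $z=0$ and is positive for $z>0$. So every $\sigma_i$ is at least $1$, and one of them, say $\sigma_d$, equals $1$. Set $\lambda_{v,i}=1/\sigma_i$ and divide by the value at $z=1$ to get
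$$\Ex z^{\deg_T(v)}=z\prod_{i=1}^{d-1}(1-\lambda_{v,i}+\lambda_{v,i}z).$$
The coefficient of $z$ and the derivative at $z=1$ give the two identities, and the inequality follows from~\eqref{eq:trace}.
\end{proof}

For a real number $D>0$, we measure how far $G$ is from being regular of large degree $D$ by
$$\eps=\eps(G,D)=\bigg(\frac1n\sum_v\Big(1-\frac{d(v)}D\Big)^2+\frac2D\bigg)^{1/2}.$$
If $\eps<1$, then $D>2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:l1}
\sum_v\Big(\Big|1-\frac{d(v)}D\Big|+\frac1D\Big)\le\eps n+\frac{\eps^2n}2\le\frac32\,\eps n.
\end{equation}

The next lemma is the heart of the proof. The sum of all the $\lambda_{v,i}$ is fixed by the fact that $T$ has $n-1$ edges. Together with the bound on their reciprocals, this forces them to be close to $1/D$ on average. The idea of playing the edge count against a local inequality comes from Nachmias and Peres~\cite{NP}, who apply it to effective resistances.

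\begin{lemma}\label{lem:leaves}
For every $D>0$, we have $\big|\sum_vq_v-n/e\big|\le4\eps n$.
\end{lemma}

\begin{proof}
We may assume that $\eps<1$. Summing Lemma~\ref{lem:vertex} over all vertices yields
$$\sum_{v,i}\lambda_{v,i}=2(n-1)-n\le n,\qquad \sum_{v,i}1=\sum_v\big(d(v)-1\big),\qquad \sum_{v,i}\frac1{\lambda_{v,i}}\le\sum_vd(v)^2.$$
Expanding the square, we find that
$$\sum_{v,i}\frac{(\lambda_{v,i}-1/D)^2}{\lambda_{v,i}}\le n-\frac2D\sum_v\big(d(v)-1\big)+\frac1{D^2}\sum_vd(v)^2=\eps^2n.$$
By the Cauchy--Schwarz inequality, $\sum_{v,i}|\lambda_{v,i}-1/D|\le(n\cdot\eps^2n)^{1/2}=\eps n$. Since $|\prod x_i-\prod y_i|\le\sum|x_i-y_i|$ for $x_i,y_i\in[0,1]$, it follows that
\begin{equation}\label{eq:qv}
\sum_v\Big|q_v-\Big(1-\frac1D\Big)^{d(v)-1}\Big|\le\eps n.
\end{equation}
Finally, write $1-1/D=e^{-a}$, so that $1/D\le a\le1/(D-1)\le2/D$. The function $e^{-x}$ is $1$-Lipschitz for $x\ge0$, so
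$$\big|e^{-a(d(v)-1)}-e^{-1}\big|\le a\,|d(v)-D|+|a(D-1)-1|\le2\Big|1-\frac{d(v)}D\Big|+\frac1D.$$
By~\eqref{eq:l1}, these errors add up to at most $3\eps n$. Together with~\eqref{eq:qv}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix $k\ge1$. The subtrees of $G_n$ with $n-k+1$ vertices are the spanning trees of its connected induced subgraphs $H$ of that order. Passing from $G_n$ to $H$ lowers each degree by less than $k$, so $\eps(H,p_\infty n)\to0$ uniformly in $H$. Applying Lemma~\ref{lem:leaves} to each $H$ and averaging gives $\ell_k\sim n/e$. Lemma~\ref{lem:step} now shows that
$$\frac{r_k}{r_{k-1}}\to\frac1{ep_\infty k},\qquad\text{and hence}\qquad r_k\to\frac{(ep_\infty)^{-k}}{k!}.$$
For large $n$, Lemma~\ref{lem:tail} applies with $\alpha=p_\infty/2$. The terms with $k>h$ are negligible by~\eqref{eq:tail}, and~\eqref{eq:dom} allows us to use dominated convergence on the others. Thus $1/P(G_n)=\sum_kr_k\to e^{1/(ep_\infty)}$.
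\end{proof}

To pass to random graphs, recall that $G(n,p)$ is connected with high probability if $p\ge2(\log n)/n$, and disconnected with high probability if $p\le(\log n)/(2n)$; see~\cite{ER}.

\begin{proof}[Proof of Theorem~\ref{thm:gnp}, dense case]
By Hoeffding's inequality~\cite{Hoeffding}, a given degree differs from its mean $(n-1)p$ by more than $n^{2/3}$ with probability at most $2e^{-2n^{1/3}}$. So with high probability, $G(n,p)$ is connected and all its degrees are within $n^{2/3}$ of $(n-1)p$. Theorem~\ref{thm:dense} applies to every sequence of graphs with these two properties, so the convergence is uniform over such graphs, and the claim follows.
\end{proof}

\section{Sparse random graphs}\label{sec:sparse}

Theorem~\ref{thm:sharp} also comes from a deterministic statement.

\begin{theo}\label{thm:upper}
For every graph $G$ with $n\ge3$ vertices and every $D>0$,
$$P(G)\le\exp\Big(-\Big(\frac1e-6\,\eps(G,D)\Big)\frac nD\Big).$$
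\end{theo}

We produce many subtrees by deleting leaves from spanning trees, giving a deleted leaf $v$ the weight $1/d(v)$ as Wagner and Wang do in~\cite{WW}. Since only an upper bound on $P(G)$ is wanted, Jensen's inequality can take the place of their concentration argument.

\begin{proof}
We may assume that $G$ is connected and $\eps<1$, since the bound is trivial otherwise. Let $L(T)$ be the set of leaves of a spanning tree $T$. As $n\ge3$, deleting any set $X\subseteq L(T)$ from $T$ leaves a subtree. A given subtree $S$ determines $X=V(G)\setminus V(S)$. It arises from at most $\prod_{v\in X}d(v)$ spanning trees, because $T$ is recovered by choosing a neighbour for each $v\in X$. Therefore
$$\sum_{k=1}^ns_k(G)\ge\sum_T\sum_{X\subseteq L(T)}\prod_{v\in X}\frac1{d(v)}=\sum_T\prod_{v\in L(T)}\Big(1+\frac1{d(v)}\Big).$$
Divide by $s_n(G)$ and apply Jensen's inequality to obtain
$$\log\frac1{P(G)}\ge\sum_vq_v\log\Big(1+\frac1{d(v)}\Big)\ge\sum_v\frac{q_v}{d(v)+1}.$$
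The inequality $1/x\ge2-x$, with $x=(d(v)+1)/D$, shows that
$$\frac D{d(v)+1}\ge1-\Big|1-\frac{d(v)}D\Big|-\frac1D.$$
Since $0\le q_v\le1$, we conclude from~\eqref{eq:l1} and Lemma~\ref{lem:leaves} that
$$D\log\frac1{P(G)}\ge\sum_vq_v-\frac32\,\eps n\ge\Big(\frac1e-6\eps\Big)n,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Along those $n$ for which $p\le(\log n)/(2n)$, the graph $G=G(n,p)$ is disconnected with high probability, and then $P(G)=0$. Along the remaining $n$, the expected degree $D=(n-1)p$ tends to infinity. Each degree has variance at most $D$, so $\Ex\,\eps(G,D)^2\le3/D\to0$. By Markov's inequality, $1/e-6\,\eps(G,D)\ge c$ holds with high probability. As $n/D\ge1/p$, Theorem~\ref{thm:upper} then gives $P(G)\le e^{-c/p}$.
\end{proof}

If $p\to0$, then $e^{-c/p}\to0$, while $P(G(n,0))=0$ for $n\ge2$. This proves the sparse case of Theorem~\ref{thm:gnp}.

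\section{Corollaries and final remarks}

A random subtree misses exactly $k$ vertices with probability $r_kP(G)$. The bounds of Lemma~\ref{lem:tail} are strong enough to let us pass to the limit in $\sum_kkr_k$ as well. Theorem~\ref{thm:dense} therefore recovers the first two corollaries of~\cite{Wagner}.

\begin{cor}
Let $p\to p_\infty>0$ and $\mu=1/(ep_\infty)$. For each fixed $k$, the proportion of subtrees of $G(n,p)$ that miss exactly $k$ vertices tends in probability to $e^{-\mu}\mu^k/k!$. The average number of missing vertices tends in probability to $\mu$.
\end{cor}

For a $d$-regular graph we have $\eps(G,d)=\sqrt{2/d}$. Theorems~\ref{thm:dense} and~\ref{thm:upper} thus give the same dichotomy for regular graphs of growing degree.

\begin{cor}
Let $G_n$ be connected $d_n$-regular graphs of order $n$, where $d_n\to\infty$ and $d_n/n\to\rho$. Then $P(G_n)\to e^{-1/(e\rho)}$ if $\rho>0$, and $P(G_n)\to0$ if $\rho=0$.
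\end{cor}

The constant $1/e$ in Theorem~\ref{thm:sharp} cannot be replaced by a larger one, as the case of constant $p$ shows. We have not proved a matching lower bound for $p\to0$. It seems plausible that $p\log P(G(n,p))\to-1/e$ in probability whenever $G(n,p)$ is connected with high probability.

\end{document}
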